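# Six-flows on 3-edge-connected cubic signed graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouchet's conjecture asserts that every flow-admissible signed graph has a nowhere-zero 6-flow. It suffices to prove it for cubic graphs, and it is known for those that are cyclically 5-edge-connected. We prove it for every 3-edge-connected cubic signed graph in which the 4-edge-cuts with two bridgeless unbalanced shores do not occur on both sides of a 3-edge-cut. There is no bound on the number or the nesting of the 3- and 4-edge-cuts.

## 1. Introduction

Bouchet [1] conjectured in 1983 that *every flow-admissible signed graph admits a nowhere-zero 6-flow*, and proved this with 216 in place of 6. The bound was lowered to 30 by Zýka [11], to 12 by DeVos [2], to 11 by DeVos, Li, Lu, Luo, Zhang and Zhang [3], to 9 by Han, Li, Luo and Zhou [7], and to 8 by Echeverría and Henderschedt [6]. The bound 8 had been obtained for 3-edge-connected graphs in [5]. Nurse [8] reached the conjectured value 6 for cyclically 5-edge-connected cubic graphs.

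Here we allow edge-cuts of size 3 and 4. Call $Y\subseteq V(G)$ *critical* if exactly four edges leave $Y$, and both $G[Y]$ and $G-Y$ are 2-edge-connected and unbalanced.

**Theorem 1.1.** *Let $G$ be a flow-admissible 3-edge-connected cubic signed graph. Suppose there is no 3-edge-cut $\delta(X)$ such that each of $X$ and $V(G)\setminus X$ contains a critical set. Then $G$ admits a nowhere-zero 6-flow.*

For example, the theorem applies to every flow-admissible signature of a graph built from any cyclically 4-edge-connected cubic graph by repeatedly replacing a vertex with a triangle, or with a cyclically 5-edge-connected cubic graph minus a vertex. It does not settle the conjecture. Graphs with 1- or 2-edge-cuts, and graphs with critical sets on both sides of a 3-edge-cut, are not covered.

The proof rests on two structural results.

- Every shore of a 3-edge-cut either behaves like a single vertex, or lets a passing circuit choose its own sign (Theorem 3.2).
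- A $\mathbb Z_6$-flow can be built so that almost no 4-edge-cut of a given cyclically 4-edge-connected piece carries only the values $\pm1$ (Theorem 3.3).

Building flows by removing circuits is Seymour's method [9], adapted to signed graphs in [2, 3]. Lifting $\mathbb Z_6$-flows through matchings and factors comes from [8] and [6].

Section 2 fixes notation. Section 3 treats the lifting and states the two structural theorems. Theorem 1.1 is deduced in Section 4, and the structural theorems are proved in Sections 5 and 6.

## 2. Signed graphs, cuts, and flows

We follow [3] for switching, orientations and flows. Throughout, $G$ is a 3-edge-connected cubic signed graph with vertex set $V$. By [1], $G$ is flow-admissible if it has two disjoint unbalanced circuits. A vertex set is *balanced* if it induces a balanced subgraph.

Write $d(X)=|\delta(X)|$, and call $X$ a *$k$-set* if $d(X)=k$. Its *terminals* are its vertices incident with $\delta(X)$. A 3-set is *trivial* if it or its complement is a single vertex. Both shores of a nontrivial 3-edge-cut are 2-connected. The graph is *cyclically 4-edge-connected* if all 3-sets are trivial.

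A 3-set $X$ never crosses a 3-set or a critical set $Y$. Indeed, if all four corners were nonempty, then $G[Y]$ and $G-Y$ would each contain two edges of $\delta(X)$.

Identify $\mathbb Z_6$ with $\mathbb Z_2\times\mathbb Z_3$. A *flow on $X$* gives nonzero values in $\mathbb Z_6$ to the edges with an end in $X$, with conservation at each vertex of $X$. Edges are *odd* or *even* according to their values. The *input* of an edge of $\delta(X)$ is the amount it brings into $X$. The *parity* $\lambda(X)\in\{0,1\}$ is the number of odd negative edges of $G[X]$, modulo 2. A flow on $V$ is *balanced* if $\lambda(V)=0$.

We use four known results.

**Theorem 2.1** ([3]). *Every flow-admissible signed graph has a balanced nowhere-zero $\mathbb Z_2\times\mathbb Z_3$-flow.*

The next lemma is a special case of the lemma of [3] on waterings of shrubberies.

**Lemma 2.2** ([3]). *Let $X\neq V$ induce a connected subgraph with an unbalanced theta and no balanced 4-circuit. Suppose $d(Z)\ge4$ for all $Z\subsetneq X$ with $|Z|\ge2$. Then there are flows on $X$ of both parities in which all edges of $\delta(X)$ are even.*

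**Lemma 2.3** (Seymour, see [3]). *If $G[Y]$ has only positive edges, the existence of a flow on $Y$ with given nonzero inputs depends only on which subsets of the inputs sum to zero.*

**Lemma 2.4** (DeVos and Nurse [4]). *Let $s_1,s_2,t$ be vertices of degree 2 in a subcubic signed graph $F$. Suppose that $F+s_1s_2$ is a subdivision of a simple 3-connected cubic graph, and that $F-t$ is unbalanced. Then $F$ has $s_1$–$s_2$ paths through $t$ of both signs.*

Lemma 2.4 is their theorem applied to the edge $s_1s_2$ and the edge containing $t$. That theorem says that two edges of a simple 3-connected signed graph lie on common circuits of both signs, unless deleting the two edges, or a common end, leaves a balanced graph.

## 3. From $\mathbb Z_6$-flows to integer flows

Represent the values of a flow $\varphi$ by integers in $[-2,3]$, obtaining a function $\varphi^\circ$. A vertex is *defective* if $\varphi^\circ$ has nonzero boundary there; that boundary is then $\pm6$. Summing over a set $Y$ gives

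$$2\,\#\{\text{defective vertices of }Y\}\equiv\sum(\text{inputs of }\varphi^\circ\text{ to }Y)+2\lambda(Y)\pmod 4.\tag{1}$$

Call $Y$ *tight* if $\sum_{e\in\delta(Y)}|\varphi^\circ(e)|=4$. The absolute values on $\delta(Y)$ are then $1,1,2$ or $1,1,1,1$. A tight set is *bad* if it has an odd number of defective vertices. We record three facts.

**(B1)** *A balanced set is not bad.* After switching, its inputs sum to a multiple of 6, hence to 0, and (1) applies.

**(B2)** *In a balanced flow, the complement of a bad set is bad.* This follows from (1) with $Y=V$.

**(B3)** *Let $Y$ be a bad 4-set. If $G[Y]$ has a bridge, one of its two sides is a bad 3-set. If $G-Y$ has a bridge and $\varphi$ is defined on a side $T$ of it, then $T$ or $Y\cup T$ is a bad 3-set.* In both cases the bridge is even, so the 3-sets concerned are tight.

**Lemma 3.1.** *Let $X$ be $V$ or a nontrivial 3-set, and let $\varphi$ be a flow on $X$ with at most $k$ pairwise disjoint bad subsets. Let $\ell_e$ $(e\in\delta(X))$ be integers of absolute value at most 5, congruent to the inputs, with*

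$$\sum\ell_e+2\lambda(X)\equiv0\pmod4\qquad\text{and}\qquad\sum|\ell_e|+2k<12.$$

*Then there is an integer flow on $X$ with values in $\{\pm1,\dots,\pm5\}$ and inputs $\ell_e$.*

*Proof.* Represent the outflow on each half-edge of $G[X]$ by a number in $[1,5]$. The two numbers on a negative edge agree, and those on a positive edge sum to 6. Subdivide each positive edge, obtaining a graph $F$ in which each edge has one weight $a$.

Let $\ell(v)$ be the prescribed input at $v$, or 0 if there is none. Define $b$ by $6b(v)=a(\delta_F(v))-\ell(v)$, so that $b=1$ at the new vertices. Subtracting 6 on the edges of a $b$-factor of $F$ gives the required flow. The sum of all $b(v)$ is even, since six times this sum is $2\lambda(X)-\sum\ell_e$ modulo 4.

Suppose there is no $b$-factor. By Tutte's theorem [10], there are disjoint sets $A,B$ with

$$b(A)-b(B)+\sum_{v\in B}d_{F-A}(v)-q\le-2.$$

Here $q$ counts the *odd* components $K$ of $F-A-B$, those with $b(K)+e(K,B)$ odd. Give each edge from $K$ to $A$ the value $a$, and each edge from $K$ to $B$ the value $a-6$. Let $w(K)$ be the sum of the absolute values of these numbers and of $\ell(v)$ for $v\in K$. Multiplying Tutte's inequality by 6 and substituting for $b$ gives

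$$\sum_{K\text{ odd}}(6-w(K))\ \ge\ 12-\sum|\ell_e|\ >\ 2k.\tag{2}$$

Let $K$ be odd with $w(K)\le5$. Then $K$ is not a single new vertex, and no new vertex outside $K$ has both neighbours in $K$, since either would give $w(K)\ge6$. So our values determine integer inputs to $Y=K\cap X$ that are congruent to $\varphi$ and have total absolute value $w(K)$.

Summing the definition of $b$ over $K$ shows that these inputs, added to $2\lambda(Y)$, give $2$ modulo 4. Hence $Y\ne V$ and $w(K)$ is even. As $d(Y)\ge3$, we get $w(K)=4$, and $Y$ is bad by (1). This contradicts (2). ∎

A flow on $X$ is *clean* if no 3-set contained in $X$, including $X$ itself, is bad. Let $X$ be a nontrivial 3-set with $\delta(X)=\{e_1,e_2,e_3\}$.

We call $X$ *tame* if there are signs $\varepsilon_1,\varepsilon_2,\varepsilon_3$ with the following property. Any nonzero $x_1,x_2,x_3\in\mathbb Z_6$ with $\sum\varepsilon_ix_i=0$ are the inputs of a clean flow on $X$, whose parity is that of the number of odd $x_i$ with $\varepsilon_i=-1$. To *shrink* a tame set, contract it to a vertex and change the sign of each $e_i$ with $\varepsilon_i=-1$.

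We call $X$ *wild* if it satisfies the following two conditions, where $g_i\in\mathbb Z_3$ is the input of $e_i$ modulo 3.

- **(W1)** For every numbering of $\delta(X)$ and every sign $\sigma$, there is a sign $\eta$ with this property. Each triple with $g_3\neq0$ and $g_1+\sigma g_2=\eta g_3$ is realized by a clean flow on $X$ with $e_1,e_2$ odd and $(-1)^{\lambda(X)}=\sigma$.
- **(W2)** There are clean flows on $X$ of both parities with $e_1,e_2,e_3$ even.

Both notions are invariant under switching. By (1), the inputs and parities prescribed in these definitions never make $X$ itself bad. Wild sets are unbalanced by (W2). Balanced nontrivial 3-sets are tame, by Seymour's 6-flow theorem [9], Lemma 2.3 and (B1).

**Theorem 3.2.** *Every nontrivial 3-set is tame or wild. It is wild if it contains a wild set.*

A *side* of a cyclically 4-edge-connected cubic graph is a 4-set such that both it and its complement have at least four vertices. When the graph is a contraction of $G$, a set is called unbalanced, or tight, if its preimage in $G$ is.

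**Theorem 3.3.** *Let $G$ be flow-admissible, with no balanced nontrivial 3-set. Suppose that contracting disjoint wild sets $X_1,\dots,X_k$ $(k\ge0)$ gives a cyclically 4-edge-connected graph $H$, with at least four vertices if $k>0$. Then $G$ has a balanced flow, clean on every $X_i$, in which no six pairwise disjoint unbalanced sides of $H$ are all tight.*

## 4. Proof of the 6-flow theorem

**Proof of Theorem 1.1.** Let $G$ be a smallest counterexample. By Theorem 2.1 and Lemma 3.1, some balanced flow has six disjoint bad sets. Choose these sets minimal. They are then unbalanced and 2-edge-connected, by (B1) and (B3).

*Step 1. There is no nontrivial 3-set $X$ that is either (i) balanced, or (ii) tame, with no critical subset and no nontrivial proper 3-subset.*

Suppose there is, and shrink $X$ to obtain $G'$. In case (i), $G'$ inherits a nowhere-zero integer flow.

In case (ii), consider one of the six bad sets that meets $X$. If it is not contained in $X$, it contains two edges of $\delta(X)$. If it is contained in $X$, it is $X$ or $X$ minus a terminal, by (B1)–(B3). Either way it contains two of the three terminals of $X$. So five of the bad sets avoid $X$. Hence $G-X$ is unbalanced and $G'$ is flow-admissible.

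Critical sets and 3-sets of $G'$ pull back to those of $G$. So by minimality $G'$ has a nowhere-zero 6-flow. It gives integers $\ell_i$ on $\delta(X)$ with $\sum\varepsilon_i\ell_i=0$, and therefore $\sum|\ell_i|\le10$. Take the clean flow on $X$ provided by tameness. It has no bad subset, by (B1) and (B3), and its parity satisfies the congruence in Lemma 3.1. That lemma extends the 6-flow to $G$, a contradiction.

*Step 2.* If $G$ has a critical set $Y$, let $X_1,\dots,X_k$ be the maximal nontrivial 3-sets contained in $Y$ or in $V\setminus Y$. Otherwise let them be the maximal nontrivial 3-sets avoiding a fixed vertex. They are disjoint, and contracting them gives a cyclically 4-edge-connected graph $H$. By hypothesis, no $X_i$ contains a critical set.

If some $X_i$ were not wild, a minimal nontrivial 3-set in it would be tame by Theorem 3.2, contrary to Step 1. So Theorem 3.3 applies.

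In the resulting flow no 3-set is bad, by cleanness, (B1) and (B2). By (B1)–(B3), every bad set is therefore critical. A critical set crosses no $X_i$, and neither it nor its complement lies in an $X_i$. So it is the preimage of an unbalanced side of $H$. Hence there are at most five disjoint bad sets, and Lemma 3.1 gives a nowhere-zero 6-flow. ∎

## 5. Proof of Theorem 3.2

### 5.1. Removing circuits

Let $H$ be a cyclically 4-edge-connected cubic graph in which some vertices, called *wild*, stand for wild sets. Whenever a path or circuit passes through a wild vertex, we choose a sign $\sigma$ there and include it in the sign of the path or circuit. By (W1), the wild vertex then obeys a $\mathbb Z_3$-equation of the same form as an ordinary vertex.

We build flows by removing pieces from a set $R\subseteq V(H)$. The edges of $\delta(R)$ are *taps*, and their ends in $R$ are *exposed*. A *piece* is one of the following:

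- a vertex with at least two taps;
- a circuit in $H[R]$ with two exposed vertices;
- an unbalanced circuit in $H[R]$.

A *thread* is a path with at least two vertices, each having a tap. Its *end edges* are the remaining edges at its two ends. During the removal we may *mark* threads, provided the marked threads are disjoint.

**Lemma 5.1.** *Suppose that removing pieces from $R$ leaves $R'$, possibly empty. Every flow on $R'$ with even taps extends to a flow on $R$, clean in the wild sets, with these properties.*

1. *The new odd edges are the edges of the circuit pieces.*
2. *A marked thread lying on a circuit piece has an end edge of value 3.*
3. *The parity increases by the number of unbalanced circuit pieces, plus a parity of our choice for each wild vertex removed as a single vertex.*

*Proof.* We determine the $\mathbb Z_3$-values in reverse order of removal, giving chords arbitrary nonzero values. When a piece is reached, its edges to later pieces already have values. Its taps are still free in $\{\pm1\}$.

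A single vertex can be balanced by its two taps; if it is wild, use (W2) and negation. The equations along an unbalanced circuit are always solvable. A balanced circuit imposes one equation, which two taps can satisfy, because $\pm1\pm1$ takes every value in $\mathbb Z_3$.

If a circuit contains marked threads, orient it and put 0 on the edge entering each of them. Propagate the values backwards to the edge leaving the previous marked thread. The taps of each thread then accommodate its two end values. ∎

**Lemma 5.2.** *Let $|V(H)\setminus R|\ge2$, and let $U\subseteq R$ be joined to $R\setminus U$ by at most two edges, which have distinct ends in $U$. Pieces of the first two kinds can be removed from $U$ until what remains is empty or is a thread with those two edges as end edges.*

*Proof.* Suppose no such piece exists. Then each vertex has at most one tap. Each 2-connected block of $H[U]$ has at most one tap, and hence at least three other outgoing edges. Contract these blocks to obtain a forest. Counting the edges to $R\setminus U$, every vertex of the forest has degree at least 2, and contracted vertices have degree at least 3. So the forest is empty or a thread. ∎

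In particular, if $R$ contains a wild vertex, there are flows on $R$ of both parities with even taps. Indeed, that vertex is removed alone, or on a circuit whose sign we may choose freely.

### 5.2. Three-edge-cuts

We prove Theorem 3.2 by induction on $|X|$. Shrink any maximal nontrivial proper 3-subset of $X$ that is not wild; flows pull back by the definition of tameness. We may thus assume that all these subsets are wild. Contract them, and contract $V\setminus X$ to a vertex $w$. This gives a cyclically 4-edge-connected graph $H$. Put $F=H-w$.

Suppose $F$ has a balanced 4-circuit without wild vertices. Delete one of its edges and suppress the two ends; the graph remains 3-edge-connected. A flow on the smaller set extends to $X$ by adding a constant around the 4-circuit, since at most four constants create a zero. The inputs and parity are unchanged, and cleanness is preserved. So we may assume there is no such circuit.

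Let $s_1,s_2,t$ be the ends of $e_1,e_2,e_3$ in $F$. A *route* is an $s_1$–$s_2$ path in $F$ through $t$, and its *remainder* is $F-V(P)$. Let $P$ be a route of sign $\sigma$. Fix a flow on its remainder with even taps, and nonzero even values on its chords.

Conservation along $P$ reads $g_1+\sigma g_2=\pm g_3+r$. Negating the fixed values replaces $r$ by $-r$, so for $g_3\ne0$ we can make the right side nonzero. Thus:

$(*)$ *For some sign $\eta$, all triples with $g_3\neq0$ and $g_1+\sigma g_2=\eta g_3$ are realized, with $P$ odd and with the given parity on the remainder.*

**Case 1: $F$ has no wild vertex, and $F-t$ is balanced for some terminal $t$.**

We show that $X$ is tame. We may assume that $F$ is unbalanced, that $Y=F-t$ is all positive, and that the two edges from $t$ to $Y$ have opposite signs. Every route is then negative.

Apply $(*)$, and let $p,q$ be the inputs to $Y$ from $t$, modulo 3. Then $p+q=-g_1-g_2$ and $p-q=\pm(g_1-g_2)$. So $p,q$ equal $-g_1,-g_2$ in a fixed order. Hence $Y$ has flows with inputs $(x,y,-x,-y)$ and $x\ne y$, both with $x+y=0$ and with $x+y\neq0$. By Lemma 2.3, it has such a flow for all distinct nonzero $x,y$.

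Switch at $t$ so that the edge carrying $-y$ is the negative one. Then $X$ is tame with $\varepsilon=(1,-1,1)$.

**Case 2: otherwise.**

We show that $X$ is wild. Condition (W2) follows from Lemma 2.2 if there is no wild vertex. If there is one, remove a circuit through two terminals and apply Lemmas 5.1 and 5.2.

Suppose (W1) fails for $\sigma$. A *$\sigma$-route* is a route that has sign $\sigma$ or contains a wild vertex. The *arcs* of a route $P$ are the two components of $P-t$.

A $\sigma$-route exists. Without wild vertices this is Lemma 2.4. A wild vertex off a route has three disjoint paths to the route. Two of them end on the same arc, so we can reroute through that vertex.

Call a subgraph *rigid* if it has no wild vertex and no unbalanced theta. Its unbalanced circuits are then blocks. Let its *count* be their number. A rigid remainder has a flow whose parity is its count, by Lemmas 5.1 and 5.2. A non-rigid remainder has flows of both parities, by Lemma 2.2 and the remark after Lemma 5.2.

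By $(*)$, *every $\sigma$-route therefore has a rigid remainder of odd count.* Let $m$ be the largest such count.

Consider any route $P$, of either sign, whose remainder $R$ is rigid with count $m$. Choose an unbalanced circuit $D$ in $R$ such that at most one component of $R-D$ adjacent to $D$ is unbalanced. The *branches* of $D$ are the balanced components of $R-D$ adjacent to $D$, together with the edges from $D$ to $P$. Since $d(D)\ge4$, there are at least three branches, and each attaches to $P$. Choose $P$ and $D$ so that the branches have as few vertices as possible in total.

Let $R_0$ be $R$ minus $D$ and its branches, so that $R_0$ has count $m-1$. Label each attachment on $P$ by its branch. A *gap* is the interior of the segment between consecutive labelled vertices of an arc. It is *mixed* if the two labels differ. There is at least one mixed gap.

We can bypass the segment between two labelled vertices of an arc. If their labels agree, we go through that branch. If they differ, we go through two branches and $D$, and we can then choose the sign of the new route.

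Bypass a mixed gap $I$ with sign $\sigma$. The unused parts of $D$ and its branches lie on no unbalanced circuit of the new remainder. Since $m-1$ is even, the subgraph $R_0+I$ induced by $R_0\cup I$ is rigid with count $m$. So it has an unbalanced circuit using an edge of $I$.

Call a gap $I$ *productive* if $R_0+I$ has a wild vertex or an unbalanced circuit not in $R_0$. Mixed gaps are productive. By the choice of $m$:

$(**)$ *No $\sigma$-route avoids $R_0$ and two productive gaps.*

**Claim 1.** *Two of the labels each occupy a single run of consecutive attachments on one arc.*

By $(**)$, the runs on an arc have one of the patterns $A$, $AB$, $ABA$. If neither arc has the last pattern, there are at most four runs and at least three labels, and the claim follows.

Suppose one arc has pattern $ABA$, and let $C$ be a third label, necessarily on the other arc. That arc has no mixed gap avoiding the label $A$. Otherwise we could bypass this gap through $D$, and bypass both mixed gaps of the first arc through $A$, contrary to $(**)$. By symmetry its pattern is not $CAC$. So its pattern is $C$, $CA$, $AC$ or $ACA$, and $B,C$ are as required. □

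**Claim 2.** *Each of these two branches is a single edge from $D$ to $P$.*

Otherwise, by 3-edge-connectivity, such a branch $A$ has two consecutive attachments, bounding a gap $I$. Take a mixed gap $I'$. We can bypass $I$ and $I'$ together with sign $\sigma$: use one long bypass if $A$ labels an end of $I'$, and two disjoint bypasses if not. So $I$ is not productive, by $(**)$.

Bypassing $I$ alone through $A$ now leaves a rigid remainder of count $m$, in which $D$ has smaller branches. This contradicts our choice. □

We may assume that $P$ has sign $-\sigma$. If $P$ contains a wild vertex, this is our choice. Otherwise, if its sign is $\sigma$, take a mixed gap $I$ and the new unbalanced circuit in $R_0+I$. Reroute $P$ along this circuit, between its first and last vertex on $I$, so as to change the sign. The remainder is still rigid with count $m$, and it still contains $D$ with its two edges to the route.

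Now remove $D$ as the first piece of the remainder. Its equations are solvable for any values of these two edges. So they let us realize *every* triple $(g_1,g_2,g_3)$ with $g_3\ne0$. As $m$ is odd, $(-1)^{\lambda(X)}=\sigma$. Thus (W1) holds after all, and Theorem 3.2 is proved. ∎

## 6. Proof of Theorem 3.3

We work in $H$, with the terminology of Section 5.1. Every side is 2-connected and has four distinct terminals. No outside vertex has two neighbours in a side.

If two sides intersect, they share at least two vertices. By submodularity, their union is then a side, provided it misses at least three vertices. Hence the maximal unbalanced sides within any set that misses three vertices are disjoint.

### 6.1. Securing the sides

A side $Y$ is *secured* if one of the following holds:

- some edge of $\delta(Y)$ has an end in a removed piece but is not an edge of that piece;
- $\delta(Y)$ contains both end edges of a marked thread.

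By Lemma 5.1, a secured side is not tight in the final flow.

Given terminals $s_1,s_2,t_1,t_2$ of a side $X$, a *rail cut* is a 2-edge-cut of $H[X]$ separating $\{s_1,s_2\}$ from $\{t_1,t_2\}$. A *core* is an unbalanced side with two terminals such that every unbalanced side inside it contains one of the two.

**Lemma 6.1.** *Let $X$ be an unbalanced side in which nothing has been removed or marked.*

(a) *For each terminal $t$, we can secure all unbalanced sides in $X$ by removing pieces and marking threads inside $X$, beginning with an unbalanced circuit through $t$.*

(b) *For terminals $s_1,s_2$ and a sign $\sigma$, there is an $s_1$–$s_2$ path $P$ in $H[X]$ of sign $\sigma$ with the following property. Once $P$ is removed as part of a circuit, we can secure all unbalanced sides in $X$ by removing pieces and marking threads inside $X$. If there is no rail cut, all of $X$ can be removed. If $X$ has no wild vertex, $P$ meets a core contained in $X$.*

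*Proof.* We use induction on $|X|$.

(a) Contract the maximal unbalanced sides in $X-t$. Call the resulting vertices, and the remaining wild vertices, *nodes*. If there is no node, take an unbalanced circuit through $t$.

Otherwise, take a circuit of $H[X]$ through $t$ that meets a node. Its image contains a circuit through $t$ and a node. Expand this circuit using (b), choosing the signs so that it is unbalanced.

In either case, remove the circuit. Apply (b) in the contracted sides that it crosses, and (a) in the others. Sides containing $t$ are secured by the edge of $\delta(X)$ at $t$.

(b) **Case 1: there is no rail cut.** Define nodes as above, now contracting the maximal unbalanced sides in $X-\{t_1,t_2\}$. No node contains both $s_1$ and $s_2$. If $t_1$ or $t_2$ is wild, let it be $t_1$.

The contracted graph, together with an edge $s_1s_2$, is 2-connected. Indeed, a cut vertex would cut off, by two edges, a set containing neither $s_1$ nor $s_2$. This would give a rail cut, or a vertex with two neighbours in a side. So the contracted graph has an $s_1$–$s_2$ path through $t_1$.

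Suppose there is a node but this path meets none. A node has three edge-disjoint paths to the path in $H[X]$, and two of them end on the same side of $t_1$. Reroute along these two, shortcutting at any repeated node. We obtain a path through $t_1$ and a node, and induction lets us expand it with sign $\sigma$.

Suppose there is no node. Then $X$ is a core, and we claim that $s_1$–$s_2$ paths of both signs pass through $t_1$ or $t_2$. The vertices $t_1,t_2$ are nonadjacent, so the claim is clear if $|X|=4$. If $|X|>4$, Lemma 2.4 applies unless both $X-t_1$ and $X-t_2$ are balanced. In that event $X-\{t_1,t_2\}$ is disconnected, since $X$ is unbalanced. Its two components are then 3-sets, so $|X|=4$, a contradiction.

So $P$ may be taken through $t_1$, say. Apply induction in the contracted sides, and remove the rest of $X$ by Lemma 5.2. This also secures the sides containing $t_1$ or $t_2$.

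**Case 2: there is a rail cut.** Rail cuts are nested, since otherwise some set would have at most two outgoing edges. They divide $X$ into *cells* $B_1,\dots,B_n$, with $s_1,s_2\in B_1$ and $t_1,t_2\in B_n$. Each cell is a single edge, or a side with no rail cut between its left and right terminals. Let *cut $l$* be the two edges on the right of $B_l$.

A side $Y\subseteq X$ that does not lie in a cell is a union of consecutive cells. To see this, note that $Y$ contains both edges of some rail cut. Each of its two parts then meets exactly two edges of $\delta(Y)$. As $H[X]$ has no bridge, each of these two pairs is a rail cut or an end pair of $\delta(X)$.

Every cell can be *swept*: we can remove a path between its left terminals, as part of a circuit, and then the whole cell, securing its unbalanced sides. For an edge this is trivial. For an unbalanced side use Case 1. For a balanced side use a path through a right terminal and Lemma 5.2.

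Let $j$ be least such that $B_1\cup\dots\cup B_j$ is unbalanced. The path $P$ follows two disjoint paths from $s_1,s_2$ to a cell $B_i$, and sweeps that cell. We choose $i$ as follows.

- If $B_j$ is unbalanced, take $i=j$ and adjust the sign within $B_j$.
- If $B_j$ is balanced, the choices $i=j-1$ and $i=j$ give opposite signs, and $B_{j-1}\cup B_j$ is a core.

Remove the rest of $B_1\cup\dots\cup B_i$, using the sweep and Lemma 5.2. Then proceed from left to right. Let $B_l$ be the first remaining cell.

- If $B_l$ is an unbalanced side, apply (a) with a right terminal, and remove the rest of $B_l$ by Lemma 5.2.
- Otherwise apply Lemma 5.2 to $B_l$. If a thread remains, mark it. If moreover $l<n$, remove the circuit formed by this thread and a sweep of $B_{l+1}$, and complete that sweep.

Every cut $l\ge i$ now either has an edge joining different pieces, or is the pair of end edges of a marked thread. An unbalanced union of consecutive cells ends at such a cut, because $B_1\cup\dots\cup B_{i-1}$ is balanced. So it is secured. ∎

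A side that meets a core without lying inside it contains two of its terminals. Hence **at most three pairwise disjoint unbalanced sides meet a core, and at most two meet a minimal unbalanced side.**

### 6.2. Correcting the parity

Call a side *intact* if it lies in the current set $R$ and has no exposed vertex. A side in $R$ that is not intact is secured.

**The case $k>0$.** Fix a wild vertex $v$. If some unbalanced side avoids $v$, remove an unbalanced circuit $D$ in a minimal such side. Otherwise remove any unbalanced circuit $D$ of $H-v$. One exists because $G$ has no balanced nontrivial 3-set.

Apply Lemma 6.1(a) to the maximal intact unbalanced sides avoiding $v$, and finish with Lemma 5.2. The choice available at $v$ makes the flow balanced. Every tight unbalanced side meets $D$ or contains $v$, so at most three of them are pairwise disjoint.

For the case $k=0$ we need one more lemma.

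**Lemma 6.2.** *Let $s_1,s_2$ have degree at most 2 in a subcubic signed graph $F$ that has $s_1$–$s_2$ paths of both signs. We can delete disjoint unbalanced circuits from $F$ so that the resulting graph $F'$ has, for each sign, an $s_1$–$s_2$ path $P$ of that sign with $F'-V(P)$ balanced.*

*Proof.* Delete a maximal family of circuits subject to keeping paths of both signs. Fix a sign, and choose $P$ of that sign so that as few vertices as possible lie on unbalanced circuits of $F'-V(P)$. Suppose $D$ is such a circuit, lying in a block $B$ of a component $K$.

By maximality, $F'-V(D)$ has paths of only one sign. So no unbalanced circuit disjoint from $D$ shares an edge with $P$. By maximality again, some $s_1$–$s_2$ path meets $D$. So two consecutive attachments of $K$ on $P$ are joined by a path in $K$ that uses an edge of $B$.

Reroute $P$ between these attachments through $B$, keeping its sign. The released segment has no neighbour in $K$, so it lies on no unbalanced circuit of the new remainder. The number we minimized has therefore decreased, a contradiction. ∎

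**The case $k=0$.** Let $G=H$ be a smallest counterexample. By Theorem 2.1, it has six disjoint unbalanced sides.

**Claim 3.** *$G$ has no balanced 4-circuit.*

Let $v_1v_2v_3v_4$ be one, switched to be positive. Suppose one side splits it as $v_1v_4\,|\,v_2v_3$ and another as $v_1v_2\,|\,v_3v_4$. Each of the four corners of these two sides is a 4-set in which some $v_i$ has two outgoing edges. So each corner has two vertices and $|V|=8$, which is impossible. We may thus assume that no side splits the circuit as $v_1v_4\,|\,v_2v_3$.

Delete $v_1v_2$ and suppress $v_1,v_2$. The resulting graph is cyclically 4-edge-connected and flow-admissible, so it has a flow as in the theorem. Let $a,b$ be the inputs to the circuit at $v_1,v_2$.

Adding $z$ around the circuit puts $a-z$ on $v_1v_4$ and $b+z$ on $v_2v_3$. At least two values of $z$ create no zero, and at least three do if $a+b=0$. At most one value makes both $a-z$ and $b+z$ equal to $\pm1$, or at most two if $a+b=0$.

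So we can extend the flow in such a way that no tight side splits the circuit. Six disjoint tight unbalanced sides would then come from the smaller graph, a contradiction. □

Remove an unbalanced circuit $D$ in a minimal unbalanced side. The complement of that side contains an unbalanced theta. Continue removing pieces that avoid all intact unbalanced sides, for as long as an unbalanced theta survives. Let $R$ be what remains. Nothing has been marked, and every unbalanced side avoiding $D$ is intact or secured.

Suppose no unbalanced side is intact. Then Lemmas 5.2, 2.2 and 5.1 give a balanced flow in which every tight unbalanced side meets $D$, and we are done. So assume otherwise. Contract the maximal intact unbalanced sides to *nodes*, obtaining a graph $R^*$ from $G[R]$.

**Claim 4.** *$R^*$ has a circuit through two exposed vertices and a node.*

Suppose not. Then every circuit of $R^*$ through two exposed vertices avoids the nodes. By the choice of $R$, it meets every unbalanced theta of $G[R]$. For the same reason, no vertex has two taps.

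Every end-block $E$ of $R^*$ has two exposed vertices. This is immediate from cyclic 4-edge-connectivity if at most one edge of $R^*$ leaves $E$. Otherwise $E$ is attached at a node $Y$ having two edges in $E$, and we apply the connectivity to $E-Y$.

It follows that $G[R]$ is 2-connected, since otherwise some end-block would avoid the theta. Take a circuit $C$ of $R^*$ through two exposed vertices $a,b$. As $G[R]-V(C)$ has no unbalanced theta, every node is a 4-circuit forming a block of that graph.

The four edges leaving one node lead to $C$ by disjoint paths. Two of these end in the same component of $C-\{a,b\}$. Rerouting through the node gives the circuit we supposed absent. □

Expand the circuit of Claim 4 using Lemma 6.1(b). The resulting circuit meets a core $W$. It also meets each intact unbalanced side in at most one path, because that side can be secured. Let $O$ be its part outside $W$. This is a path containing two exposed vertices $a,b$, and it is attached to terminals $s_1,s_2$ of $W$.

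Consider the maximal intact unbalanced sides disjoint from $W$. Inside those that $O$ crosses, replace $O$ by the paths of Lemma 6.1(b), and regard $O$ as removed. Secure all unbalanced sides within these maximal sides by Lemma 6.1. Then apply Lemma 5.2 outside $W$. What remains is $W$, possibly together with a thread $N$ joining its other two terminals.

Apply Lemma 6.2 to this remaining graph. For either of the two paths $P$, remove the pieces in the following order:

1. the circuit formed by $O$ and $P$;
2. the pieces just chosen outside $W$;
3. the unbalanced circuits of Lemma 6.2;
4. the balanced remainder, by Lemma 5.2.

The two choices of $P$ give opposite parities. Take the one giving a balanced flow.

If $P$ avoids $N$, Lemma 5.1 applies directly. If $P$ contains $N$, the marks in $N$ require one adjustment to its proof. First choose the $\mathbb Z_3$-values on $N$, its end edges and its taps, respecting the marks. The pieces in step 2 were removable while $N$ was present, so they can still be solved. The rest of the circuit in step 1 is then a path with both end values prescribed, and the taps at $a$ and $b$ solve it.

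Every tight unbalanced side now meets $D$ or $W$. At most $2+3=5$ of these are pairwise disjoint. This contradicts the choice of $G$ and proves Theorem 3.3. ∎
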